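\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\remark}{\noindent{\bf Remark:\ }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\bigskip}

\title{A Short Proof of the Entropy Criterion for Invertibility of
Adapted Shifts on Wiener Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} {\small Consider an adapted shift $U=I_W+u$ on the
Wiener space $(W,H,\mu)$, of finite energy, whose Girsanov exponential
has mean one. \"Ust\"unel proved that $U$ is invertible exactly when
the energy of $u$ equals the relative entropy of $U\mu$. We give a
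short proof. Write the density of $U\mu$ as the Girsanov exponential
of $-v$ and put $V=I_W+v$. Completing a square and taking expectations
gives
$$
\half E[|u|_H^2]-H(U\mu|\mu)=\half E[|V\circ U-I_W|_H^2]\,,
$$
and one pointwise inequality supplies all the integrability that this
requires. The proof uses no innovation process, no conditioning on $U$
and no appeal to F\"ollmer's entropy formula.}

\vspace{0.5cm}
\noindent
{\small\bf Une preuve courte du crit\`ere entropique
d'inversibilit\'e des translations adapt\'ees sur l'espace de Wiener}

\vspace{0.3cm}
\noindent
{\bf R\'esum\'e:} {\small Consid\'erons une translation adapt\'ee
$U=I_W+u$, d'\'energie finie, dont l'exponentielle de Girsanov est
d'esp\'erance un. D'apr\`es un th\'eor\`eme d'\"Ust\"unel,
l'inversibilit\'e de $U$ \'equivaut \`a l'\'egalit\'e entre
l'\'energie de $u$ et l'entropie relative de $U\mu$. Nous en donnons
une preuve courte, en calculant directement la diff\'erence de ces
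deux quantit\'es. Une seule in\'egalit\'e ponctuelle justifie le
calcul.}

\section{Version fran\c{c}aise abr\'eg\'ee}

Sur l'espace de Wiener $(W,H,\mu)$, d\'esignons par $L^0_a(\mu,H)$
l'ensemble des variables al\'eatoires $k$ \`a valeurs dans $H$ dont la
d\'eriv\'ee $\dot k$ est adapt\'ee, par $\delta k$ l'int\'egrale
d'It\^o de $\dot k$, et posons $\rho(k)=\exp(\delta k-\half|k|_H^2)$.
Le but de cette note est de red\'emontrer le r\'esultat principal de
\cite{U08}.

\begin{theorem}
Soit $u\in L^2(\mu,H)\cap L^0_a(\mu,H)$ tel que $E[\rho(-u)]=1$.
Posons $U=I_W+u$ et \'ecrivons $L=dU\mu/d\mu$ sous la forme
$\rho(-v)$, avec $v\in L^0_a(\mu,H)$. Il y a \'equivalence entre:
\begin{enumerate}
\item $U$ admet p.s.\ un inverse \`a gauche mesurable;
\item $E[L\log L]=\half E[|u|_H^2]$;
\item $U$ et $V=I_W+v$ sont p.s.\ inverses l'un de l'autre.
\end{enumerate}
\end{theorem}

Posons $a=V\circ U-I_W$. On a $(L\circ U)\,\rho(-u)=\rho(-a)$, et la
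minoration $-\log\rho(-a)\geq\frac14|a|_H^2-2\rho(-a/2)$ permet
d'int\'egrer le logarithme de cette relation sans savoir \`a l'avance
que $a$ est de carr\'e int\'egrable. On trouve que l'\'energie
d\'epasse l'entropie de $\half E[|a|_H^2]$, ce qui donne l'implication
principale, de (2) vers (3).

\section{Main results}

Throughout, $W=C_0([0,1],\R^d)$ carries the Wiener measure $\mu$, with
expectation $E$, and the completed filtration $(\calF_t)$ of the
coordinate process $(W_t)$. The Cameron--Martin space $H$ has the
scalar product $(h,k)_H=\int_0^1\dot h_s\cdot\dot k_s\,ds$. We write
$L^0_a(\mu,H)$ for the $H$-valued random variables $k$ such that
$\dot k$ is adapted, with the topology of convergence in probability,
and we put
$$
\delta k=\int_0^1\dot k_s\cdot dW_s\,,\qquad
\rho(k)=\exp\Big(\delta k-\half|k|_H^2\Big)\,.
$$
The proof takes for granted only the following textbook facts
(cf.\ \cite[Chapter 3]{KS} and \cite[Chapters IV, V, VIII]{RY}).
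\begin{itemize}
\item[(a)] The $k$ for which $\dot k$ is an adapted step process are
dense in $L^0_a(\mu,H)$, and $\delta$ is linear and continuous in
probability. If $E[|k|_H^2]<\infty$, then $\delta k$ is integrable
with mean zero.
\item[(b)] $E[\rho(k)]\leq1$ for every $k\in L^0_a(\mu,H)$.
\item[(c)] (Girsanov) If $u\in L^0_a(\mu,H)$, $E[\rho(-u)]=1$ and
$U=I_W+u$, then $E[(f\circ U)\,\rho(-u)]=E[f]$ for every measurable
$f\geq0$. In particular the image measure $U\mu$ is equivalent to
$\mu$.
\item[(d)] (It\^o) A strictly positive random variable of mean one
equals $\rho(-v)$ for a unique $v\in L^0_a(\mu,H)$.
\end{itemize}
The last two are needed already to state the criterion: for $u$ as in
(c), they allow us to define $L$, $v$, $V$ and the relative entropy by
\begin{equation}
\label{defs}
L=\frac{dU\mu}{d\mu}=\rho(-v)\,,\qquad V=I_W+v\,,\qquad
H(U\mu|\mu)=E[L\log L]\,.
\end{equation}

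The criterion is due to \"Ust\"unel \cite{U08}. His proof, detailed in
\cite{U09}, identifies the projection of $\dot u$ on the filtration of
$U$ by means of the innovation process. The shortest later proofs that
we have seen are \cite[Theorem 3]{U14} and \cite[Theorem 2]{Har}
(cf.\ also \cite{CD}, and Lassalle's extension \cite{Las}, whose text
we have not been able to compare). They condition $\rho(-u)$ on $U$
and analyse the case of equality in the conditional Jensen inequality.
They then use that $V$ is a Brownian motion under $U\mu$; in
\cite{U14} this gives F\"ollmer's formula $2E[L\log L]=E[L|v|_H^2]$
(cf.\ \cite{Fol,Leh}), and with it the square integrability of
$v\circ U$. All these steps can be left out. We keep only the usual
rule for composing an It\^o integral with a shift, which is also used
in \cite{U09,U14} and whose proof we recall.

\begin{proposition}
\label{prop-comp}
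Let $u,k\in L^0_a(\mu,H)$ and suppose that $U=I_W+u$ satisfies
$U\mu\ll\mu$. Then $k\circ U\in L^0_a(\mu,H)$ and, almost surely,
\begin{equation}
\label{product}
(\rho(-k)\circ U)\,\rho(-u)=\rho(-u-k\circ U)\,.
\end{equation}
\end{proposition}
\proof
Because $U\mu\ll\mu$, composition with $U$ preserves almost sure
equality and convergence in probability. Because $U$ is adapted, it
preserves adaptedness too. We claim that
\begin{equation}
\label{comp}
(\delta k)\circ U=\delta(k\circ U)+(k\circ U,u)_H\,.
\end{equation}
If $\dot k=\sum_i\xi_i1_{(t_i,t_{i+1}]}$ is a step process, both sides
equal $\sum_i(\xi_i\circ U)\cdot(U_{t_{i+1}}-U_{t_i})$. Both sides are
continuous in $k$, so the claim follows from (a). Adding
$\half|k\circ U|_H^2+\delta u+\half|u|_H^2$ to (\ref{comp}) turns its
right side into $\delta(u+k\circ U)+\half|u+k\circ U|_H^2$, which
gives (\ref{product}).
\qed

We shall integrate the logarithm of (\ref{product}) for $k=v$, although
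nothing is known yet about the moments of $v\circ U$. The next
proposition permits this. Formulas of its kind are usually obtained by
localization. Here it is enough to halve the integrand, an algebraic
device familiar from the criteria of Novikov and Kazamaki
(cf.\ \cite[Chapter VIII]{RY}).

\begin{proposition}
\label{prop-log}
For every $a\in L^0_a(\mu,H)$, the expectation of $-\log\rho(-a)$
exists in $[0,\infty]$ and equals $\half E[|a|_H^2]$.
\end{proposition}
\proof
If $E[|a|_H^2]<\infty$, this holds because $E[\delta a]=0$. Otherwise
we use $\log x\leq x$ to write
\begin{equation}
\label{key}
-\log\rho(-a)=\frac14|a|_H^2-2\log\rho(-a/2)
\geq\frac14|a|_H^2-2\rho(-a/2)\,.
\end{equation}
By (b) the last term is integrable, so the left side has expectation
$+\infty$.
\qed

Together, the two propositions measure the gap between energy and
entropy.

\begin{theorem}
\label{thm-gap}
Let $u\in L^2(\mu,H)\cap L^0_a(\mu,H)$ satisfy $E[\rho(-u)]=1$, and
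put $U=I_W+u$. With the notation (\ref{defs}),
\begin{equation}
\label{gap}
H(U\mu|\mu)=\half E[|u|_H^2]-\half E[|V\circ U-I_W|_H^2]\,.
\end{equation}
\end{theorem}
\proof
Put $a=V\circ U-I_W=u+v\circ U$. Proposition \ref{prop-comp} with
$k=v$ gives
\begin{equation}
\label{pathwise}
\log(L\circ U)=\delta u+\half|u|_H^2+\log\rho(-a)\,.
\end{equation}
Take expectations. The left side gives $E[L\log L]$, since $U$ has the
law $L\mu$. On the right, $\delta u+\half|u|_H^2$ is integrable with
mean $\half E[|u|_H^2]$, and the last term has expectation
$-\half E[|a|_H^2]$ by Proposition \ref{prop-log}. As $x\log x$ is
bounded below, all three expectations are finite.
\qed

This completion of the square is not new. The introduction of
\cite{U14} carries it out, to motivate a variational problem, under
the assumption that $v\circ U$ is square integrable. One can also
derive (\ref{gap}) from the filtering formulas of \cite{U08} and the
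Pythagorean theorem. Our contribution is the observation that
(\ref{key}) makes both the assumption and those formulas unnecessary.
Thus (\ref{gap}) can be proved first, and the main theorem of
\cite{U08} deduced from it.

\begin{theorem}
\label{thm-main}
Let $u\in L^2(\mu,H)\cap L^0_a(\mu,H)$ satisfy $E[\rho(-u)]=1$, and
put $U=I_W+u$. With the notation (\ref{defs}), the following are
equivalent:
\begin{enumerate}
\item[(i)] there is a measurable $S:W\to W$ with $S\circ U=I_W$ almost
surely;
\item[(ii)] $H(U\mu|\mu)=\half E[|u|_H^2]$;
\item[(iii)] $V\circ U=U\circ V=I_W$ almost surely.
\end{enumerate}
In particular, (ii) is necessary and sufficient for the almost sure
invertibility of $U$, and the inverse is then $I_W+v$.
\end{theorem}
\proof
Fix any Borel versions of $U$ and $V$. If (ii) holds, then
$V\circ U=I_W$ almost surely by (\ref{gap}). Hence
$U\circ V\circ U=U$ almost surely, which says that $U\circ V=I_W$
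holds $U\mu$-almost surely. Since $U\mu$ is equivalent to $\mu$, we
have (iii). Clearly (iii) implies (i).

Suppose (i). For any Borel $f\geq0$, apply (c) to the function
$(f\circ S)L$:
$$
E[f\,(L\circ U)\,\rho(-u)]=E[(f\circ S)\,L]=E[f\circ S\circ U]=E[f]\,.
$$
Therefore $(L\circ U)\,\rho(-u)=1$, that is,
$\log(L\circ U)=\delta u+\half|u|_H^2$. Taking expectations gives
(ii).
\qed

From (\ref{gap}) and the bound $\sup_t|h(t)|\leq|h|_H$ we also get a
quantitative form of the corollary in \cite{U08}.

\begin{corollary}
Under the same hypotheses,
$$
E\Big[\sup_{t\in[0,1]}|(V\circ U)_t-W_t|^2\Big]
\leq E[|u|_H^2]-2H(U\mu|\mu)\,,
$$
and the right side is strictly positive exactly when $U$ fails to be
almost surely invertible.
\end{corollary}

\remark
The identity (\ref{gap}) persists in the setting of \cite{U14}, where
$u\in L^2(\mu,H)\cap L^0_a(\mu,H)$ need not satisfy $E[\rho(-u)]=1$.
Only the construction of $v$ changes. Stopping $u$ when
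$\int_0^t|\dot u_s|^2ds$ reaches $n$ gives a shift to which (c)
applies, by Novikov's criterion, and which equals $U$ on
$\{|u|_H^2<n\}$. So $U\mu$ still has a density $L\geq0$. By martingale
representation,
$$
L_t=E[L|\calF_t]=1+\int_0^t\dot k_s\cdot dW_s
$$
for some $k\in L^0_a(\mu,H)$. Put $\dot v_t=-\dot k_t/L_t$ where
$L_t>0$, and $\dot v_t=0$ elsewhere; up to sign, this is F\"ollmer's
drift \cite{Fol,Leh}. We have $L\circ U>0$ almost surely, and a
nonnegative martingale is absorbed at zero. Hence
$\min_tL_t\circ U>0$ almost surely and $v\circ U\in L^0_a(\mu,H)$.
Formula (\ref{comp}), applied to $k$ stopped at $t$, gives
$$
L_t\circ U=1-\int_0^t(L_s\circ U)\,(\dot v_s\circ U)\cdot dU_s\,.
$$
It\^o's formula for the logarithm now yields (\ref{pathwise}), and the
rest of the proof of Theorem \ref{thm-gap} is unchanged. In this
generality, therefore, (ii) is still equivalent to $V\circ U=I_W$
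almost surely.

\begin{thebibliography}{99}
\footnotesize

\bibitem{CD}
L. Coutin and L. Decreusefond, Invertibility of functionals of the
Poisson process and applications, arXiv:2307.02887.

\bibitem{Fol}
H. F\"ollmer, Time reversal on Wiener space, in {\it Stochastic
Processes -- Mathematics and Physics}, Lecture Notes in Math. 1158,
Springer, 1986, 119--129.

\bibitem{Har}
K. Hartmann, A general framework for variational calculus on Wiener
space, arXiv:1607.05542.

\bibitem{KS}
I. Karatzas and S. E. Shreve, {\it Brownian Motion and Stochastic
Calculus}, 2nd ed., Springer, 1991.

\bibitem{Las}
R. Lassalle, Invertibility of adapted perturbations of the identity on
abstract Wiener space, {\it J. Funct. Anal.} 262 (2012), 2734--2776.

\bibitem{Leh}
J. Lehec, Representation formula for the entropy and functional
inequalities, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 49
(2013), 885--899.

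\bibitem{RY}
D. Revuz and M. Yor, {\it Continuous Martingales and Brownian Motion},
3rd ed., Springer, 1999.

\bibitem{U08}
A. S. \"Ust\"unel, A necessary and sufficient condition for
invertibility of adapted perturbations of identity on Wiener space,
{\it C. R. Acad. Sci. Paris, Ser. I} 346 (2008), 897--900.

\bibitem{U09}
A. S. \"Ust\"unel, Entropy, invertibility and variational calculus of
adapted shifts on Wiener space, {\it J. Funct. Anal.} 257 (2009),
3655--3689.

\bibitem{U14}
A. S. \"Ust\"unel, Variational calculation of Laplace transforms via
entropy on Wiener space and some applications, arXiv:1402.6576.

\end{thebibliography}

\end{document}
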